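\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,geometry,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf Fragility and revival of BPS uplift\\ in supersymmetric SYK}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A BPS state of the $\mathcal N=2$ supersymmetric SYK model with $N$ fermions
\emph{uplifts exactly} if it is an occupation component of a BPS state with
$N+m$ fermions. Chryssanthacopoulos and Vegh argued that cohomology classes
can be uplifted forever, whereas exact uplift eventually fails. Their
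arguments rest on conjectures, and the failure was obtained for a cubic
supercharge, $m=1$, and one channel. We remove the conjectures and find how
the range of the failure scales with $N$. For every odd degree $q\ge3$ and
generic couplings, no BPS state of any charge uplifts exactly through any
channel when $N\ge n_q(m+1)$, where $n_q$ depends only on $q$ and $n_3=42$.
For $m\ge4N$, exact uplift revives for every state. At $q=3$ and fixed $N$,
its dressing cost is at least $(2/\sqrt3)^{m-o(m)}$. We also prove that every
BPS class uplifts to arbitrarily large $N$ without assuming the fortuity
window, and that at $q=3$ the BPS states have entropy $\frac N2\ln3+O(\sqrt N)$
and charges within $\sqrt N$ of half filling.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}
\label{sec:intro}

The BPS states that are expected to describe supersymmetric black holes depend
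sensitively on the number of degrees of freedom. Chang and Lin~\cite{ChangLin}
call a state \emph{fortuitous} when its supersymmetry is lost as $N$ grows at
fixed charge. The $\mathcal N=2$ SYK model~\cite{FGMS}, built from $N$ complex
fermions and a random $q$-body supercharge, is a simple example~\cite{CCSY},
and related examples are provided by fermionic matrix
models~\cite{Chen,Tierz}. Its BPS states are believed to have fermion number
$p$ in the \emph{fortuity window} $|2p-N|\le q$
\cite{FGMS,KanazawaWettig,CCSY}. The same question arises for generic
principal ideals in the exterior algebra~\cite{MSS,LN}. For $q=3$ the window
has been verified by computer up to $N=17$~\cite{LN}, but we know of no proof
for general~$N$.

How much of a microstate survives when fermions are added? Chryssanthacopoulos
and Vegh~\cite{CV} split this question in two. Assuming the fortuity window,
they showed that a BPS cohomology class can be continued to all larger $N$
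along a walk on which its charge may increase. For the harmonic states
themselves they introduced a \emph{decoder} $D_T$, which extracts from a BPS
state of the larger theory its component with occupation pattern $T$ of the
added modes. A state uplifts exactly if it lies in the image of $D_T$. They
named the failure or growing cost of exact uplift \emph{metric fragility}.

The evidence for the failure in~\cite{CV} consists of numerics for $N\le13$
and a dimension count. The count concerns $q=3$, one added fermion, and the
channel from $2p-N=-1$ to half filling, where it predicts that no state
uplifts exactly for odd $N\ge19$. It assumes a conjectured formula for the
ranks of the supercharge, the vanishing of certain connecting maps, and that
two subspaces determined by the same couplings are in generic position. It
leaves open whether a state could escape through another channel, or by
absorbing several fermions at once.

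In this paper, we treat all charges and channels and an arbitrary number $m$
of added fermions, using none of these assumptions. The following hold with
probability one over the couplings:
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item For every odd $q\ge3$, every nonzero BPS class uplifts along a walk to
arbitrarily large~$N$.

\item For every odd $q\ge3$ there is a constant $n_q$, with $n_3=42$, such
that no nonzero BPS state uplifts exactly through any channel when $m\ge1$ and
$N\ge n_q(m+1)$.

\item For every odd $q\ge3$ and $m\ge4N$, every BPS state of definite charge
uplifts exactly through some channel. We call this \emph{revival}. Together
with (ii), it shows that the number of fermions needed for an exact uplift is
of order~$N$.

\item For $q=3$ and fixed $N$, the dressing cost of every exact uplift is at
least $(2/\sqrt3)^{m-o(m)}$.
\end{enumerate}
The cost bound extends to approximate uplifts, and for typical basis states it
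is uniform in~$N$. Its proof needs control of the BPS charges, and we show
that $|2p-N|\le2\sqrt N$ at $q=3$. We do not prove the sharp fortuity window,
and our threshold $N=84$ for one added fermion lies above the predicted
value~$19$.

Most of the arguments use the fact that one example of a matrix of full rank
implies full rank for generic couplings. This was applied in~\cite{CCSY} to
examples found numerically, and it also underlies the geometrization theorem
of quantum satisfiability~\cite{LMSS}. Our task is to construct examples at
all sizes. The main step is to let the new fermion couple to one subsystem in
$Q$ and to a different subsystem in $Q^\dagger$.

The paper proceeds as follows. Section~\ref{sec:model} defines the model and
bounds the number and charges of its BPS states. Section~\ref{sec:walks}
proves~(i). Section~\ref{sec:decoder} recalls the decoder.
Section~\ref{sec:block} analyzes a solvable model of decoupled blocks.
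Section~\ref{sec:generic} proves (ii)--(iv). Section~\ref{sec:discussion}
collects open problems, and Appendix~\ref{app:general} treats the block model
at general~$q$.

\section{$\mathcal N=2$ supersymmetric SYK model}
\label{sec:model}

We follow the conventions of~\cite{CV}. The operators $\psi_1,\dots,\psi_N$
create fermions, with $\{\psi_i,\psi_j^\dagger\}=\delta_{ij}$, and the Fock
space is $\HH_N=\bigoplus_p\HH_N^p$ with $\HH_N^p\cong\Lambda^p(\CC^N)$. For a
set of modes $I$, let $\psi_I$ be their product in increasing order. A
\emph{$k$-form} is a linear combination of the $\psi_I$ with $|I|=k$. For odd
$q\ge3$, the supercharge and Hamiltonian are
\begin{equation}
  Q_N=\sum_{I\subseteq\{1,\dots,N\},\ |I|=q}C_I\,\psi_I,
  \qquad
  H_N=\{Q_N,Q_N^\dagger\},
\end{equation}
and $Q_N^2=0$. The $C_I$ are independent standard complex Gaussians, drawn
once for all~$N$. Their usual $N$-dependent normalization does not affect the
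BPS spaces
\begin{equation}
  \BB_N^p:=\HH_N^p\cap\ker Q_N\cap\ker Q_N^\dagger\cong H^p(Q_N),
  \qquad
  \BB_N:=\bigoplus_p\BB_N^p .
\end{equation}
``Generic'' will always mean ``with probability one.''

Two elementary properties will be used often. First, $uQ_Nu^\dagger$ has the
same distribution as $Q_N$ for every rotation $u\in U(N)$ of the modes.
Second, if a supercharge is a sum of terms on disjoint sets of modes, then
its Hamiltonian is the sum of their Hamiltonians, and its BPS space is the
tensor product of their BPS spaces.

\subsection{Generic couplings}

Let $L(C,\bar C)$ be a matrix whose entries are polynomials in the couplings
and their complex conjugates. For generic $C$,
\begin{equation}\label{eq:rank}
  \rk L(C,\bar C)=\max_{C_1,C_2}\ \rk L(C_1,C_2),
\end{equation}
where $C_1$ and $C_2$ are \emph{independent} complex variables. To see this,
take a minor of the largest size that is not identically zero in $(C_1,C_2)$.
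The substitution $C_1=X+iY$, $C_2=X-iY$ is invertible, so the minor is a
nonzero polynomial in $(X,Y)$. Its real zeros form a set of measure zero.

A homogeneous linear system therefore has only the zero solution for generic
couplings as soon as this is true in one example. The example need not be
physical: the adjoint of the supercharge may be replaced by the adjoint of a
different $q$-form.

Equation~\eqref{eq:rank} also shows that $\dim\BB_N^p$ generically equals its
minimum over all couplings. We denote this minimum by $h_N^p$ and set
\begin{equation}
  Z_N(y):=\sum_ph_N^p\,y^p,\qquad h_N:=Z_N(1).
\end{equation}
Comparison with two decoupled theories gives
\begin{equation}\label{eq:submult}
  h_{N+m}\le h_N\,h_m .
\end{equation}

\subsection{Number and charges of the BPS states}

The states of positive energy form pairs with charges $p$ and $p+q$. They
cancel in $\Tr y^{\hat F}=(1+y)^N$, where $\hat F$ is the fermion number,
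whenever $y^q=-1$. Taking $y=e^{i\pi/q}$ gives the index bound of~\cite{FGMS},
\begin{equation}\label{eq:index}
  h_N\ge|Z_N(e^{i\pi/q})|=\Bigl(2\cos\frac{\pi}{2q}\Bigr)^N\ge3^{N/2}.
\end{equation}

For $q=3$ we now show that this bound has the correct exponent, and that the
charges concentrate. For every $N\ge1$,
\begin{equation}\label{eq:window}
  h_N\le3^{N/2}\Bigl(\frac43\Bigr)^{\sqrt N},
  \qquad
  h_N^p=0\quad\text{if}\quad|2p-N|>2\sqrt N .
\end{equation}
The input is the single-matrix model $Q=\Tr\Psi^3$, in which $\Psi$ is an
$n\times n$ matrix of fermions. It is a special choice of cubic couplings on
$n^2$ modes. Its Hamiltonian is determined by a quadratic
Casimir~\cite{Kostant,Chen}, and its BPS partition function
is~\cite[eq.~(2.20)]{Chen}
\begin{equation}
  \sum_p y^p\dim\BB^p=(3y)^{n(n-1)/2}(1+y)^n .
\end{equation}
By Lagrange's theorem we may write $N=a_1^2+a_2^2+a_3^2+a_4^2$ with integers
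$a_i\ge0$, and then $r:=\sum_ia_i\le2\sqrt N$. Four decoupled matrix models of
sizes $a_i$ have partition function $(3y)^{(N-r)/2}(1+y)^r$, which bounds
$Z_N(y)$ coefficient by coefficient. This polynomial is supported on
$|2p-N|\le r$, and its value at $y=1$ is $3^{N/2}(2/\sqrt3)^r$. This
proves~\eqref{eq:window}.

\section{Cohomological walks}
\label{sec:walks}

In this section, we show that every nonzero BPS class has a nonzero uplift to
the next system size. The argument does not require knowing at which charges
the cohomology lives.

\subsection{The two uplift channels}

Write $Q_{N+1}=Q_N+\psi_{N+1}\omega$, where the $(q-1)$-form $\omega$ on the
old modes contains the new couplings. For $\alpha,\beta\in\HH_N$,
\begin{equation}\label{eq:blocks}
\begin{aligned}
  Q_{N+1}(\alpha+\psi_{N+1}\beta)
  &=Q_N\alpha+\psi_{N+1}(\omega\alpha-Q_N\beta),\\
  Q_{N+1}^\dagger(\alpha+\psi_{N+1}\beta)
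  &=Q_N^\dagger\alpha+\omega^\dagger\beta-\psi_{N+1}Q_N^\dagger\beta .
\end{aligned}
\end{equation}
Since $\omega$ commutes with $Q_N$, it defines a map
$\delta[\alpha]=[\omega\alpha]$ on cohomology. This is the connecting
homomorphism of the long exact sequence in~\cite{CCSY}.

A nonzero class $[\alpha]$ has two possible uplifts~\cite{CV}. If
$\delta[\alpha]=0$, we can solve $Q_N\beta=\omega\alpha$ and take the
\emph{down step} to $[\alpha+\psi_{N+1}\beta]$. This class is nonzero because
the first component of a $Q_{N+1}$-exact state is $Q_N$-exact. The \emph{up
step} leads to $[\psi_{N+1}\alpha]$, which by~\eqref{eq:blocks} is nonzero
exactly when $[\alpha]\notin\im\delta$. Both steps are obstructed only if
$[\alpha]$ lies in $\im\delta$ but not in $\ker\delta$. It is therefore enough
to prove that $\delta^2=0$.

\subsection{Uplifting without the fortuity window}

We claim that for generic couplings every $q$-form $G$ acts trivially on
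cohomology,
\begin{equation}\label{eq:truncation}
  G\,\ker Q_N\subseteq\im Q_N .
\end{equation}
This is an instance of a standard property of elements of maximal rank in a
linear space of matrices~\cite{Flanders}. It expresses the constancy of the
BPS degeneracy under small changes of the couplings, which is also the setting
for the Berry curvature studied in~\cite{Berry}.

Choose $v_1,\dots,v_r$ so that the $Q_Nv_i$ form a basis of $\im Q_N$. Suppose
that $Q_N\alpha=0$ but $G\alpha\notin\im Q_N$. The $r+1$ vectors
\begin{equation}
  (Q_N+\epsilon G)v_1,\ \dots,\ (Q_N+\epsilon G)v_r,
  \qquad
  \epsilon^{-1}(Q_N+\epsilon G)\alpha=G\alpha
\end{equation}
are then independent for small $\epsilon\ne0$. The supercharge
$Q_N+\epsilon G$ would have larger rank than the generic one, contrary
to~\eqref{eq:rank}.

The form $\omega^2$ has degree $2q-2\ge q$. Each of its monomials is, up to
sign, a product $\psi_J\psi_I$ with $|I|=q$, and multiplication by $\psi_J$
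preserves $\im Q_N$. Equation~\eqref{eq:truncation} thus gives $\delta^2=0$.
With probability one this holds for all $N$ simultaneously, so the step can be
repeated indefinitely. This proves~(i).

\section{The uplift decoder}
\label{sec:decoder}

We now turn from classes to states, and recall the definitions of~\cite{CV}.
Let $N'=N+m$. A state of the enlarged theory has an expansion
$\Psi=\sum_T\alpha_T\otimes\ket T$, where the \emph{channel} $T$ runs over
subsets of the $m$ added modes. Set $\Pi_T\Psi:=\alpha_T$. The decoder and the
exact-lift locus are
\begin{equation}
  D_T:=\Pi_T\big|_{\BB_{N'}},
  \qquad
  \cA_{N;T}:=\BB_N\cap\im D_T .
\end{equation}
We include all charges in these definitions. The decoder sends
$\BB_{N'}^{p+|T|}$ into $\HH_N^p$.

Let $P_X$ denote the orthogonal projector onto a subspace $X$. For a unit
vector $\alpha\in\BB_N$, the fidelity, bare fraction, and dressing cost are
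\begin{equation}
\begin{gathered}
  \cF_T(\alpha):=\|P_{\im D_T}\alpha\|^2,
  \qquad
  f_{0,T}(\alpha):=\|P_{\BB_{N'}}(\alpha\otimes\ket T)\|^2,\\
  \kappa_T(\alpha):=\min\bigl\{\|\Psi\|^2:\Psi\in\BB_{N'},\
  D_T\Psi=\alpha\bigr\}-1 .
\end{gathered}
\end{equation}
The state uplifts exactly when $\cF_T(\alpha)=1$, and otherwise we set
$\kappa_T(\alpha)=\infty$. The uplift is \emph{bare} if $\alpha\otimes\ket T$
is itself BPS.

The bare fraction also controls approximate uplifts. If $\Psi\in\BB_{N'}$
satisfies $\|D_T\Psi-\alpha\|\le\eta<1$, then its overlap with
$\alpha\otimes\ket T$ has modulus at least $1-\eta$. The Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:approx}
  f_{0,T}(\alpha)\,\|\Psi\|^2\ge(1-\eta)^2 .
\end{equation}
In particular, $1+\kappa_T\ge1/f_{0,T}$.

\section{A solvable block model}
\label{sec:block}

The examples needed for~\eqref{eq:rank} will be assembled from a model that
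has no bare uplifts. Divide an even number $n=qk$ of modes into $k$ blocks
$B_1,\dots,B_k$ of size $q$, and take
\begin{equation}
  Q_{\rm bl}=\sum_{j=1}^k\psi_{B_j}.
\end{equation}
The anticommutator $\{\psi_{B_j},\psi_{B_j}^\dagger\}$ projects onto the
states in which block $j$ is empty or full. The BPS space $\BB_{\rm bl}$ is
therefore spanned by the occupation states in which every block is partially
filled.

We will show that for a suitable size $n=n_q$ there is a $(q-1)$-form $\omega$
such that
\begin{equation}\label{eq:nobare}
  \BB_{\rm bl}\cap\ker\omega=\{0\},
  \qquad
  \BB_{\rm bl}\cap\ker\omega^\dagger=\{0\}.
\end{equation}
By~\eqref{eq:rank}, we may use a different $\omega$ for each of the two
conditions and for each charge, since a generic $\omega$ then satisfies all of
them. Particle--hole conjugation $\psi_i\leftrightarrow\psi_i^\dagger$
preserves $\BB_{\rm bl}$ and turns a form into the adjoint of a form, so the
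second condition follows from the first. It remains to find, for each $p$, a
form that is injective on $\BB_{\rm bl}^p$.

\subsection{Charges below half filling}
\label{sec:low}

Here the usual Lefschetz argument applies. The two-form
$L=\sum_{i=1}^{n/2}\psi_{2i-1}\psi_{2i}$ obeys $[L^\dagger,L]=n/2-\hat F$, so
\begin{equation}
  \|L\alpha\|^2\ge\Bigl(\frac n2-p\Bigr)\|\alpha\|^2,
  \qquad\alpha\in\HH_n^p .
\end{equation}
When $\omega=L^{(q-1)/2}$ acts on $\HH_n^p$, each factor of $L$ acts on a
charge of at most $p+q-3$. Hence $\omega$ is injective on all of $\HH_n^p$ for
$p<n/2-q+3$.

\subsection{Charges at and above half filling}
\label{sec:high}

For the remaining charges we use the block structure. We treat $q=3$ here and
general $q$ in Appendix~\ref{app:general}. Take $k=14$ blocks, so that
$n_3=42$. Section~\ref{sec:low} covers $p\le20$.

Each block of a BPS occupation state holds one or two fermions. Decompose
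$\alpha\in\BB_{\rm bl}^p$ as $\sum_S\alpha_S$, where $S$ is the set of doubly
occupied blocks. For $p\ge21$ we have $|S|=p-14\ge7$. Let $\omega_{ij}$ be the
part of the two-form $\omega$ with one mode in block $i$ and one in block~$j$.
For distinct $i,j\in S$, the state $\omega_{ij}\alpha_S$ has both of these
blocks full, and no other term of $\omega\alpha$ has the same block occupation
numbers. Thus $\omega\alpha=0$ implies
\begin{equation}\label{eq:qsat}
  \omega_{ij}\,\alpha_S=0\qquad\text{for all distinct }i,j\in S .
\end{equation}

A doubly occupied block is a qutrit $U_i\cong\CC^3$, with basis $e_1,e_2,e_3$
labeled by the position of the hole. The nine couplings in $\omega_{ij}$ act
as an arbitrary linear functional on $U_i\otimes U_j$.
Equation~\eqref{eq:qsat} is then a quantum satisfiability problem~\cite{LMSS}
with one constraint on each pair of qutrits. By~\eqref{eq:rank} we may treat
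each $S$ separately, and we may ignore all but seven of its blocks. It
suffices to find constraints on the pairs of seven qutrits that have no common
nonzero solution.

Choose four functionals $\phi_4,\dots,\phi_7$ on $\CC^3$, any three of which
are independent. For $i\in\{1,2,3\}$ and $a\in\{4,5,6,7\}$, impose
\begin{equation}
  \omega_{ia}=\phi_a\otimes e_i^*\qquad\text{on }U_i\otimes U_a .
\end{equation}
In words, if qutrit $a$ is in the basis state $e_i$, then qutrit $i$ must lie
in $\ker\phi_a$. Expand a solution in the basis
$e_{i_4}\otimes\dots\otimes e_{i_7}$ of the last four qutrits. Each
coefficient must lie in
\begin{equation}
  W_1\otimes W_2\otimes W_3,
  \qquad
  W_i:=\bigcap_{a:\,i_a=i}\ker\phi_a\subseteq U_i,
\end{equation}
and must separately satisfy the constraints $\omega_{12}$, $\omega_{13}$,
and~$\omega_{23}$, which we are still free to choose. The four labels $i_a$
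can be distributed in three ways:
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item Some value occurs at least three times. Then one of the $W_i$ is zero.

\item Two values occur twice each. The dimensions of the $W_i$ are $(1,1,3)$
in some order. A constraint that is nonzero on the product of the two lines
leaves no solution.

\item One value occurs twice and the others once. The dimensions are $(1,2,2)$
in some order. The two constraints involving the line can be chosen to cut
each plane down to a line, and the third to be nonzero on the product of these
two lines.
\end{enumerate}
For each of the $3^4$ labelings, some choice of
$\omega_{12},\omega_{13},\omega_{23}$ thus leaves no nonzero solution.
By~\eqref{eq:rank}, a generic choice does so for all labelings at once. This
proves~\eqref{eq:nobare} for $q=3$.

\section{Metric fragility in the generic model}
\label{sec:generic}

We now return to Gaussian couplings. We first exclude exact uplift for one
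added fermion and then for a number proportional to~$N$. After that we show
that exact uplift returns at larger $m$, and bound its cost.

\subsection{Obstruction for one added fermion}
\label{sec:one}

Take $N=2n_q$ and $m=1$, and abbreviate $Q=Q_N$. We claim that for generic
couplings and for both channels,
\begin{equation}\label{eq:total}
  \Psi\in\BB_{N'}\quad\text{and}\quad D_T\Psi\in\BB_N
  \qquad\Longrightarrow\qquad\Psi=0 .
\end{equation}
Equivalently, $D_T$ is injective and $\cA_{N;T}=\{0\}$.

Write $\Psi=\alpha+\psi_{N+1}\beta$. By~\eqref{eq:blocks}, the hypotheses
of~\eqref{eq:total} in the down and up channels are, respectively,
\begin{align}
  Q\alpha=Q^\dagger\alpha&=0,
  &Q\beta&=\omega\alpha,
  &Q^\dagger\beta&=0,
  &\omega^\dagger\beta&=0,
  \label{eq:down}\\
  Q\beta=Q^\dagger\beta&=0,
  &Q^\dagger\alpha&=-\omega^\dagger\beta,
  &Q\alpha&=0,
  &\omega\alpha&=0 .
  \label{eq:up}
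\end{align}
These are linear systems for $(\alpha,\beta)$, and \eqref{eq:rank} allows us
to test them with $\omega$ and $\omega^\dagger$ chosen independently. Divide
the old modes into two copies of the block model, each with a form
satisfying~\eqref{eq:nobare}, and substitute
\begin{equation}
  Q\to Q_{\rm bl}^{(1)}+Q_{\rm bl}^{(2)},
  \qquad
  \omega\to\omega_1,
  \qquad
  \omega^\dagger\to\omega_2^\dagger .
\end{equation}
The operator $Q^\dagger$ remains the adjoint of $Q$. Let $P_i$ project onto
the BPS space of copy $i$ and act as the identity on the other copy. It
commutes with $Q$, with $Q^\dagger$, and with all operators of the other copy,
and it fixes every state in $\BB_N$.

In~\eqref{eq:down} we have $P_2\alpha=\alpha$. Acting with $1-P_2$ on the
equations for $\beta$ gives
\begin{equation}
  Q(1-P_2)\beta=\omega_1(1-P_2)\alpha=0,
  \qquad
  Q^\dagger(1-P_2)\beta=0 .
\end{equation}
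So $(1-P_2)\beta$ is BPS, is fixed by $P_2$, and must vanish. Hence
$\beta\in\HH^{(1)}\otimes\BB_{\rm bl}^{(2)}$. The operator $\omega_2^\dagger$
is injective on this space, so $\beta=0$. Then $\omega_1\alpha=Q\beta=0$, and
$\alpha=0$ by~\eqref{eq:nobare}.

In~\eqref{eq:up} the two copies exchange roles. Now $P_1\beta=\beta$, so
$(1-P_1)\alpha$ is BPS and vanishes. The equation $\omega_1\alpha=0$ gives
$\alpha=0$, and then $\omega_2^\dagger\beta=0$ gives $\beta=0$. Both systems
have only the zero solution in this example, which proves~\eqref{eq:total}.

The example shows why dressing cannot help. The correction required by one
supercharge excites only the subsystem to which that supercharge couples the
new fermion. It therefore cannot repair the failure of the conjugate
supercharge, which occurs in the other subsystem.

\subsection{Obstruction for many added fermions}
\label{sec:many}

We next extend~\eqref{eq:total} to all $m\ge1$, all $N\ge n_q(m+1)$, and all
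$2^m$ channels. It asserts the injectivity of
\begin{equation}\label{eq:bigmap}
  \Psi\longmapsto
  \bigl(Q_{N'}\Psi,\ Q_{N'}^\dagger\Psi,\ Q_N\Pi_T\Psi,\
  Q_N^\dagger\Pi_T\Psi\bigr)
\end{equation}
on $\HH_{N'}$, so one example again suffices. This time we use physical
couplings.

Form $m$ decoupled cells, each containing one new mode. The first cell has
$2n_q$ old modes and couplings for which \eqref{eq:total} holds in both
channels. Each of the other cells has $n_q$ old modes and supercharge
$Q_{\rm bl}+\psi_{\rm new}\,\omega$, with $\omega$ as in~\eqref{eq:nobare}.
Any remaining old modes are left free.

Both decoders of every cell are injective. For the first cell this is part
of~\eqref{eq:total}. For the others, let $\alpha+\psi_{\rm new}\beta$ be BPS.
If $\alpha=0$, then \eqref{eq:blocks} places $\beta$ in
$\BB_{\rm bl}\cap\ker\omega^\dagger$. If $\beta=0$, it places $\alpha$ in
$\BB_{\rm bl}\cap\ker\omega$. In either case the state is zero.

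The spaces $\BB_N$ and $\BB_{N'}$ are tensor products over the cells and the
free modes. The decoder $D_T$ is the tensor product of the cell decoders, up
to signs that depend only on the charges of the factors and so change neither
its kernel nor its image. It is therefore injective. Moreover, if
$\cA^{(1)}$ is the exact-lift locus of the first cell in the channel
prescribed by $T$, then
\begin{equation}
  \BB_N\cap\im D_T\subseteq\cA^{(1)}\otimes\HH_{\rm rest}=\{0\}.
\end{equation}
Thus \eqref{eq:bigmap} is injective in this example, and hence generically. We
have proved~(ii):
\begin{equation}\label{eq:fragility}
  \ker D_T=\{0\}\quad\text{and}\quad\cA_{N;T}=\{0\}
  \qquad\text{for all }T,\text{ if }N\ge n_q(m+1).
\end{equation}
In particular, at $q=3$ and $N\ge84$, every BPS state has $\cF_T<1$ in both
one-fermion channels. The walks of Section~\ref{sec:walks} continue through
these sizes, but none of their steps can be taken exactly by a harmonic state.

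\subsection{Revival of exact uplift}
\label{sec:revival}

An uplift by $m$ modes need not pass through BPS states at the intermediate
sizes, so \eqref{eq:fragility} does not exclude it at larger~$m$. Suppose that
\begin{equation}\label{eq:count}
  h_{N'}>\sum_{j<N}\binom{N'}{j}.
\end{equation}
We show that then, for generic couplings and for each $0\le p\le N$, there is
a $t$ such that
\begin{equation}\label{eq:revival}
  D_T\,\BB_{N'}^{p+t}=\HH_N^p
  \qquad\text{for every channel with }|T|=t .
\end{equation}
The argument combines algebraic shifting~\cite{Kalai} with a count of
Sauer--Shelah type~\cite{Sauer,Shelah}.

Fix arbitrary couplings. The group $GL(N')$ acts on each $\HH_{N'}^{p'}$.
Consider its triangular subgroup, which maps each $\psi_j$ into the span of
the $\psi_i$ with $i\le j$. Borel's fixed point theorem states that a
connected solvable algebraic group acting on a nonempty complete variety has a
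fixed point~\cite[Theorem~10.4]{Borel}. The closure of the triangular orbit of
$\BB_{N'}^{p'}$ in the Grassmannian therefore contains an invariant
subspace~$Y^{p'}$.

The occupation states have distinct weights under diagonal matrices, so
$Y^{p'}$ is spanned by occupation states, which we write as binary words of
length~$N'$. Invariance under $1+\psi_i\psi_j^\dagger$ for $i<j$ means that
this set of words is closed under moving a fermion to an empty site on its
left. Summed over $p'$, there are at least $h_{N'}$ words.

We claim that one of these words contains the pattern $0^{N-p}1^p$ as a
subsequence. Read a word from left to right, and mark a site whenever it
supplies the next letter of the pattern. If the pattern is never completed,
then fewer than $N$ sites are marked. The marks determine the word, because
each unmarked site carries the opposite of the letter being sought. At most
$\sum_{j<N}\binom{N'}{j}$ words thus avoid the pattern, and the claim follows
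from~\eqref{eq:count}.

Let such a word belong to $Y^{p+t}$, and let $X$ be the $N$ sites carrying the
pattern. Every arrangement of $p$ fermions on $X$ is reached from
$0^{N-p}1^p$ by moving fermions to the left. So $Y^{p+t}$ contains all these
arrangements, with the same $t$ sites occupied outside~$X$. For any channel
with $|T|=t$, a permutation $\sigma$ takes $X$ to the old modes and these $t$
sites to~$T$. Then $\Pi_T\,\sigma Y^{p+t}=\HH_N^p$. Surjectivity is an open
condition on the Grassmannian, so
\begin{equation}\label{eq:rotated}
  \Pi_T\,g\,\BB_{N'}^{p+t}=\HH_N^p
\end{equation}
for some $g\in GL(N')$.

Equation~\eqref{eq:rotated} holds wherever a certain minor, a nonzero
holomorphic polynomial in $g$, does not vanish. Such a polynomial cannot
vanish identically on $U(N')$: if it vanished at $e^{iA}$ for all Hermitian
$A$, it would do so for all complex $A$. By real analyticity its zeros on
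$U(N')$ have Haar measure zero. For unitary $g$, the space
$g\BB_{N'}^{p+t}$ is the BPS space of $gQ_{N'}g^\dagger$. We have shown that,
whatever the original couplings, almost every rotation of them
satisfies~\eqref{eq:revival} for some~$t$. Since the Gaussian distribution is
rotation invariant, Fubini's theorem completes the proof.

It remains to check~\eqref{eq:count}. For $N'\ge5N$,
\begin{equation}
  \sum_{j<N}\binom{N'}{j}
  <4^N\sum_{j=0}^{N'}\binom{N'}{j}4^{-j}
  =4^N\Bigl(\frac54\Bigr)^{N'}
  <3^{N'/2}\le h_{N'} ,
\end{equation}
where we used $(4\sqrt3/5)^5>4$ and~\eqref{eq:index}. This proves~(iii). For
every nonzero BPS state of definite charge, the smallest $m\ge1$ that permits
an exact uplift satisfies
\begin{equation}\label{eq:mstar}
  \frac{N}{n_q}-1<m_{\min}\le4N .
\end{equation}

\subsection{Cost of the uplift}
\label{sec:cost}

Finally we show that these uplifts are expensive. In this subsection $q=3$.
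We allow each state to use its best channel, chosen after the new couplings
are known, and define $f_*(\alpha):=\max_Tf_{0,T}(\alpha)$. Let
$\{\alpha_a\}$ be any orthonormal basis of $\BB_N$ that is a measurable
function of the old couplings alone. We will prove that
\begin{equation}\label{eq:cost}
  \EE\,\frac1{h_N}\sum_af_*(\alpha_a)
  \le\varepsilon_m:=\Bigl(\frac{\sqrt3}{2}\Bigr)^m(m+1)^{A\sqrt m}
\end{equation}
for all $N,m\ge1$, where $A$ is an absolute constant.

First fix a channel with $|T|=t$. The averaged projector $\EE P_{\BB_{N'}}$
commutes with $U(N')$. By Schur's lemma it is the scalar
$h_{N'}^{p'}/\binom{N'}{p'}$ on $\HH_{N'}^{p'}$. Hence
\begin{equation}
  \EE\sum_af_{0,T}(\alpha_a)
  \le\EE\Tr\bigl(\Pi_TP_{\BB_{N'}}\Pi_T^\dagger\bigr)
  =\sum_{p'}h_{N'}^{p'}\binom{N}{p'-t}\binom{N'}{p'}^{-1}.
\end{equation}
By~\eqref{eq:window}, only $|2p'-N'|\le2\sqrt{N'}$ contributes. In this range
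Stirling's formula gives $\binom{N'}{p'}\ge2^{N'}/(c\sqrt{N'})$ with an
absolute constant~$c$. We also have $\binom{N}{p'-t}\le2^N/\sqrt N$ and
$N'/N\le m+1$. Together with~\eqref{eq:submult}, these give
\begin{equation}\label{eq:fixedT}
  \EE\sum_af_{0,T}(\alpha_a)\le c\,\sqrt{m+1}\;2^{-m}\,h_N\,h_m .
\end{equation}

Summing~\eqref{eq:fixedT} over channels would lose a factor of $2^m$. To
avoid this, we use rotations of the added modes to show that no channel is
much better than the average. Let $R\succeq0$ act on $\Lambda^t(\CC^m)$, and
let $u\in U(m)$ be Haar distributed. The vector $\ket T^{\otimes k}$ generates
the irreducible representation whose Young diagram has $t$ rows of length~$k$.
By the Weyl dimension formula, its dimension is
\begin{equation}\label{eq:weyl}
  d_k=\prod_{j=0}^{k-1}
  \frac{\binom mt\binom{m+j}{j}}{\binom{t+j}{j}\binom{m-t+j}{j}}
  \ge\binom mt^k(m+1)^{-k(k-1)/2}.
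\end{equation}
The inequality uses $\binom{m-t+j}{j}\le\binom{m+j}{j}$ and
$\binom{t+j}{j}\le(m+1)^j$. The average of
$(u\ket T\bra Tu^\dagger)^{\otimes k}$ is the projector onto this
representation divided by $d_k$, so
\begin{equation}
  \EE_u\,\bra Tu^\dagger Ru\ket T^k\le\frac{(\Tr R)^k}{d_k}.
\end{equation}
Bound the $k$-th power of the maximum over $T$ by the sum of $k$-th powers,
apply Jensen's inequality, and set $k=\lceil\sqrt m\,\rceil$.
Using~\eqref{eq:weyl} and $\binom mt^{1/k}\le2^{\sqrt m}$, we obtain
\begin{equation}\label{eq:maxT}
  \EE_u\max_{|T|=t}\bra Tu^\dagger Ru\ket T
  \le\biggl[\frac1{d_k}\binom mt\biggr]^{1/k}\Tr R
  \le(m+1)^{3\sqrt m/2}\,\binom mt^{-1}\Tr R .
\end{equation}

Apply this to the operator $R_a$ obtained by compressing $P_{\BB_{N'}}$ to
$\alpha_a\otimes\Lambda^t(\CC^m)$. Its diagonal entries are the
$f_{0,T}(\alpha_a)$. A rotation of the added modes conjugates $R_a$, preserves
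the distribution of the couplings, and leaves the old couplings, and hence
$\alpha_a$, unchanged. We may therefore insert the average over $u$ inside the
disorder average. The quantity $\binom mt^{-1}\Tr R_a$ is the mean of
$f_{0,T}(\alpha_a)$ over $|T|=t$, to which \eqref{eq:fixedT} applies. Summing
over the $m+1$ values of $t$ gives
\begin{equation}
  \EE\,\frac1{h_N}\sum_af_*(\alpha_a)
  \le c\,(m+1)^{3(1+\sqrt m)/2}\;2^{-m}h_m .
\end{equation}
The bound on $h_m$ in~\eqref{eq:window} now yields~\eqref{eq:cost}.

There are two consequences. The first is uniform in~$N$. By Markov's
inequality, the expected fraction of basis states with
$f_*>m^2\varepsilon_m$ is at most $m^{-2}$. For every other basis state,
\eqref{eq:approx} shows that an uplift with error at most $\eta<1$, through
any channel, has
\begin{equation}
  \|\Psi\|^2\ge\frac{(1-\eta)^2}{m^2\varepsilon_m}
  =(1-\eta)^2\Bigl(\frac2{\sqrt3}\Bigr)^{m-O(\sqrt m\,\ln(m+1))}.
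\end{equation}

The second applies to every state at fixed~$N$. An expectation value of a
positive operator is at most its trace, so
$f_*(\alpha)\le\sum_af_*(\alpha_a)$ for every unit $\alpha\in\BB_N$. By
Markov's inequality and the Borel--Cantelli lemma, with probability one this
sum is at most $m^2h_N\varepsilon_m$ for all large~$m$. This proves~(iv):
\begin{equation}
  \liminf_{m\to\infty}\ \frac1m\,\ln\,
  \inf_{\alpha,\,T}\bigl(1+\kappa_T(\alpha)\bigr)\ge\ln\frac2{\sqrt3}.
\end{equation}

The rate $\ln2-\frac12\ln3$ is the difference between the Fock-space entropy
and the BPS entropy per fermion. It cannot be improved in the uniform
bound~\eqref{eq:cost}. For $N\le2$ every old state is BPS, so
$\sum_{a,T}f_{0,T}(\alpha_a)=h_{N'}$ and
$\sum_af_*(\alpha_a)\ge2^{-m}3^{N'/2}$.

\section{Discussion}
\label{sec:discussion}

\paragraph{Summary.}
We have shown that the separation between algebraic and metric uplift proposed
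in~\cite{CV} holds unconditionally in the generic $\mathcal N=2$ SYK model.
Classes always uplift because every product of $q$ fermions acts trivially on
cohomology. Harmonic states at large $N$ do not uplift exactly until an
extensive number of fermions has been added, and an extensive number is
enough.

The dependence of the cost on $m$ distinguishes the three models compared
in~\cite{CV}. In the single-matrix model their bare embedding can be iterated,
so the cost is zero. For rung $n$ of the two-flavor tower, their explicit
completion gives $1+\kappa\le\binom{N'}{n}/\binom Nn$, which is polynomial
in~$N'$. In the generic cubic model the cost is at least exponential.

\paragraph{Sharp thresholds.}
We do not expect the constants in~\eqref{eq:mstar} to be optimal. At $q=3$,
equating the number $3^{N'/2}$ of BPS states upstairs with the dimension $2^N$
downstairs suggests a transition at $m/N=2\log_32-1\approx0.26$. This estimate
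is heuristic. For $m=1$, the range $19\le N<84$ of the prediction in~\cite{CV}
remains open. Adding free modes preserves~\eqref{eq:total}, so a single
full-rank example at a smaller size would settle all larger sizes.

\paragraph{The fortuity window.}
The bound~\eqref{eq:window} is wider than the conjectured window and is
restricted to $q=3$, as is the cost bound that relies on it. The matrix models
$\Tr\Psi^q$~\cite{Tierz} are natural candidates for extending it, but their
BPS spectra are not known in general.

\paragraph{Fidelity and BPS chaos.}
Equation~\eqref{eq:fragility} gives $\cF_T<1$ but no quantitative bound, and we
have not determined the large-$N$ limit of the one-step fidelity. It does show
that for $m=1$ and $N\ge2n_q$ the operator $D_T^\dagger D_T$ has no eigenvalue
equal to $0$ or $1$, since both decoders are injective and the two operators
sum to the identity. The endpoint modes that were removed in the analysis of
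level statistics in~\cite{CV} are thus absent at large~$N$. A derivation of
the random matrix statistics observed there remains an open problem.

\appendix

\section{The block model at general $q$}
\label{app:general}

In this appendix, we complete the proof of~\eqref{eq:nobare} for every odd
$q\ge3$. By Section~\ref{sec:low}, it suffices to find an even $n=qk$ and a
$(q-1)$-form that is injective on $\BB_{\rm bl}^p$ for all $p\ge n/2-q+3$. We
construct it by a probabilistic argument.

Fix a power of two $r\ge q$, and label the blocks by the points of the affine
space $\mathbb F_r^d$, so that $k=r^d$ is even. Every line contains $r$
blocks, and two distinct blocks lie on exactly one line. For each line $e$,
choose independently and uniformly a set $I_e$ of $q-1$ of its $qr$ modes, and
set
\begin{equation}
  \omega=\sum_e\psi_{I_e}.
\end{equation}
Call a set $S$ of occupied modes \emph{admissible} if every block is partially
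filled and $|S|\ge n/2-q+3$. Say that $e$ \emph{detects} $S$ if $I_e$ is
disjoint from $S$ and $S\cup I_e$ contains at least two full blocks.

Let $\alpha=\sum_Sa_S\psi_S\ket0$ be supported on admissible sets, and suppose
that $e$ detects~$S$. Consider any term $\psi_{I_{e'}}\psi_{S'}\ket0$ of
$\omega\alpha$ that produces the occupation set $S\cup I_e$. Neither $S$ nor
$S'$ has a full block, so both $I_e$ and $I_{e'}$ meet each of the two full
blocks. These blocks determine the line, so $e'=e$ and $S'=S$. The coefficient
of $\psi_{S\cup I_e}\ket0$ in $\omega\alpha$ is therefore $\pm a_S$. It is
enough to arrange that every admissible set is detected.

Fix an admissible $S$. Call a block \emph{nearly full} if it has at most
$(q-1)/2$ holes, and let $k'$ be the number of such blocks. Every block has at
least one hole, and the total number of holes is at most $qk/2+q-3$. Hence
\begin{equation}\label{eq:nearlyfull}
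  k'+(k-k')\,\frac{q+1}{2}\le\frac{qk}{2}+q-3,
  \qquad\text{which gives}\qquad
  k'\ge\frac{k}{q-1}-2 .
\end{equation}
At least $\binom{k'}{2}/\binom r2$ lines contain two nearly full blocks. On
such a line, the two blocks have at most $q-1$ holes between them, while the
whole line has at least $r\ge q$ holes. Some set of $q-1$ holes on the line
therefore fills both blocks, and the line detects $S$ with probability at
least $\binom{qr}{q-1}^{-1}$.

The choices on different lines are independent, and there are at most $2^{qk}$
admissible sets. The probability that some admissible set is undetected is
thus at most
\begin{equation}
  2^{qk}\exp\Biggl[-\binom{k'}{2}\binom r2^{-1}\binom{qr}{q-1}^{-1}\Biggr],
\end{equation}
with $k'$ replaced by its lower bound in~\eqref{eq:nearlyfull}. At fixed $q$
and $r$, the magnitude of the exponent grows like $k^2$, so this probability
is less than one for large~$d$. A suitable $\omega$ then exists, and we may
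take $n_q=q\,r^d$. This completes the proof of~\eqref{eq:nobare}.

\begin{thebibliography}{99}

\bibitem{ChangLin}
C.-M.~Chang and Y.-H.~Lin, \emph{Holographic covering and the fortuity of
black holes}, arXiv:2402.10129.

\bibitem{FGMS}
W.~Fu, D.~Gaiotto, J.~Maldacena and S.~Sachdev, \emph{Supersymmetric
Sachdev-Ye-Kitaev models}, Phys.\ Rev.\ D {\bf 95} (2017) 026009,
arXiv:1610.08917.

\bibitem{CCSY}
C.-M.~Chang, Y.~Chen, B.~S.~Sia and Z.~Yang, \emph{Fortuity in SYK models},
arXiv:2412.06902.

\bibitem{Chen}
Y.~Chen, \emph{Fortuity with a single matrix}, arXiv:2511.00790.

\bibitem{Tierz}
M.~Tierz, \emph{BPS spectra of $\Tr[\Psi^p]$ matrix models for odd $p$},
arXiv:2604.27164.

\bibitem{KanazawaWettig}
T.~Kanazawa and T.~Wettig, \emph{Complete random matrix classification of SYK
models with $\mathcal N=0$, $1$ and $2$ supersymmetry}, JHEP {\bf 09} (2017)
050, arXiv:1706.03044.

\bibitem{MSS}
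G.~Moreno-Soc\'ias and J.~Snellman, \emph{Some conjectures about the Hilbert
series of generic ideals in the exterior algebra}, Homology Homotopy Appl.\
{\bf 4} (2002) 409, arXiv:math/0007089.

\bibitem{LN}
S.~Lundqvist and L.~Nicklasson, \emph{On generic principal ideals in the
exterior algebra}, arXiv:1803.03563.

\bibitem{CV}
J.~Chryssanthacopoulos and D.~Vegh, \emph{Fortuity and fragility in
supersymmetric SYK}, arXiv:2608.12160.

\bibitem{LMSS}
C.~R.~Laumann, R.~Moessner, A.~Scardicchio and S.~L.~Sondhi, \emph{Phase
transitions and random quantum satisfiability}, arXiv:0903.1904.

\bibitem{Kostant}
B.~Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie subalgebras},
Topology {\bf 3} (1965) 147.

\bibitem{Flanders}
H.~Flanders, \emph{On spaces of linear transformations with bounded rank},
J.~London Math.\ Soc.\ {\bf 37} (1962) 10.

\bibitem{Berry}
Y.~Chen, S.~Colin-Ellerin, O.~Mamroud and K.~Papadodimas, \emph{Chaos of Berry
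curvature for BPS microstates}, arXiv:2604.23287.

\bibitem{Kalai}
G.~Kalai, \emph{Algebraic shifting}, Adv.\ Stud.\ Pure Math.\ {\bf 33} (2002)
121.

\bibitem{Sauer}
N.~Sauer, \emph{On the density of families of sets}, J.~Combin.\ Theory A
{\bf 13} (1972) 145.

\bibitem{Shelah}
S.~Shelah, \emph{A combinatorial problem; stability and order for models and
theories in infinitary languages}, Pacific J.~Math.\ {\bf 41} (1972) 247.

\bibitem{Borel}
A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer (1991).

\end{thebibliography}

\end{document}
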